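# A Short Proof of Equilibrium Uniqueness in Matching with Incomplete Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernandez, Rudov, and Yariv (2022) give conditions under which every equilibrium of Deferred Acceptance is stable, even though workers are uncertain about firms' preferences. I derive their theorem from one short lemma about a single deviation. I also prove their two fragility results, each from one explicit construction.

## 1. Introduction

### 1.1. Overview

This note gives a short proof of the uniqueness theorem of Fernandez, Rudov, and Yariv (2022, henceforth FRY). Firms and workers are matched by firm-proposing Deferred Acceptance (DA), and workers do not know the firms' preferences. The theorem, Proposition 1 below, says that the stable matching is the only equilibrium outcome if firms agree on a ranking of workers or if a condition called SPC\* holds.

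The proof rests on one observation. A worker who belongs to a blocking pair can move the blocking firm, and the listed firms he prefers to her, to the top of his list *without reordering the latter*. Wherever this could hurt him, the old matching is still stable for the new reports. He can therefore lose only if DA selects another stable matching that all firms weakly prefer. Each of FRY's hypotheses rules out such a loss.

The same argument covers FRY's result on dropping strategies (Proposition 2). The complete proof of both propositions consists of the first two items of the Appendix. It uses nothing beyond the stability and firm-optimality of DA.

FRY's second theme is that uniqueness is fragile (Propositions 3 and 4), and I prove these results too. One three-by-three economy serves every case of Proposition 3, and the same lemma identifies all of its equilibrium outcomes. The propositions are numbered as in FRY.

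### 1.2. Related Literature

The closest argument is FRY's own. From it I take the ideas of examining a failed pair of least order and of promoting a set of firms. FRY sort the promoted firms truthfully, which can lift a rejected firm above the worker's partner and destabilize the old matching. They control this by a recursive descent along a chain that alternates between the old and new matchings. Keeping the reported order makes the descent unnecessary. It also removes the need for a separate base case, or for a separate deviation when firms agree.

Promoting a blocking partner goes back to Roth's (1984) proof that equilibrium outcomes are stable under complete information. That a matching stays stable when a partner rises in a list is the Maskin monotonicity of the stable correspondence (Kara and Sönmez, 1996). Kojima and Manea (2010) establish a related monotonicity of DA for changes in the proposers' lists.

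Both fragility constructions adapt a device of FRY's, in which two workers compete for a firm whose ranking of them depends on the state. FRY prove Propositions 2 and 3 in an Online Appendix. I have not seen those proofs, so my comparisons concern the arguments in the paper itself.

## 2. The Model

### 2.1. The Matching Economy

There are finite sets of firms and workers, and a finite set of states, each with positive probability. A firm's preferences may depend on the state, whereas a worker's utilities do not. Preferences are strict. Being unmatched gives utility zero, and every partner gives positive utility.

A pair *blocks* a matching if its members prefer each other to their assignments. A matching without blocking pairs is *stable*. Each state is assumed to have a unique stable matching $\mu_\theta$.

### 2.2. The Game and Equilibrium Concept

Firms observe the state and report truthfully, which is weakly dominant for them. Each worker submits an ordered list of some of the firms, without observing the state. DA then produces an *outcome* $\lambda=(\lambda_\theta)$, one matching per state. A Bayesian Nash equilibrium (BNE) is a profile of lists in which each worker maximizes his expected utility. A *dropping strategy* lists a subset of the firms in their true order.

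Stability refers to true preferences unless I say "for the reports," in which case unlisted firms count as unacceptable. I use three classical facts.

- **(F1)** The DA matching is stable for the reports, and every firm weakly prefers it to any other such matching (Gale and Shapley, 1962).
- **(F2)** It is the worst such matching for every worker (Knuth, 1976). Hence the stable matching is unique if firm-proposing and worker-proposing DA agree.
- **(F3)** A list of acceptable firms that starts with the worker's true favorite is weakly undominated (Gale and Sotomayor, 1985; Roth and Sotomayor, 1990, Chapter 4).

Propositions 1 and 2 need only (F1).

### 2.3. Preference Assumptions

A firm and a worker form a *top-top pair* if each is the other's favorite among mutually acceptable partners. Such a pair belongs to every stable matching. If repeatedly removing top-top pairs leaves no mutually acceptable pair, the removed pairs form the unique stable matching.

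A market satisfies the *Sequential Preference Condition* (SPC; Eeckhout, 2000) if this happens for the true preferences. When the SPC holds in state $\theta$, write $(f_{i|\theta},w_{i|\theta})$ for the $i$-th pair removed, and call $i$ its *order*.

**Definition (FRY).** An economy satisfies the *SPC\** if the SPC holds in every state, with orders such that any firm that $w_{i|\theta}$ prefers to $f_{i|\theta}$ has order less than $i$ in every state.

One side has *assortative preferences* if its members all rank the other side in the same way. A *preference cycle* is a circle of at least four distinct agents, alternately firms and workers, each preferring the next to the previous.

## 3. Motivating Example

The following economy shows how a blocking pair can survive in equilibrium. It is used again only for Proposition 3.

**Example 1.** There are workers $a,b,c$, firms $x,y,z$, and two states. Preferences are

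$$
\begin{array}{ll}
a:\ z\succ x\succ y, & x:\ a\succ c\succ b,\\
b:\ z\text{ first, then }x,y\text{ in either order},\qquad & y:\ c\succ b\succ a,\\
c:\ x\succ y\succ z, & z:\ c\succ a\succ b\ \text{ in state 1},\\
& z:\ c\succ b\succ a\ \text{ in state 2}.
\end{array}
$$

Workers $a$ and $b$ value $z$ so highly that having her in just one state beats having any other firm in both. Consider three profiles.

| Outcome | $a$ lists | $b$ lists | $c$ lists | State 1 | State 2 |
|---|---|---|---|---|---|
| $\mu$ | truth | truth | truth | $az,\ by,\ cx$ | $ax,\ bz,\ cy$ |
| $\alpha$ | $z,y$ | $z,y$ | $x,z$ | $az,\ by,\ cx$ | $ay,\ bz,\ cx$ |
| $\beta$ | $z,y,x$ | $z$ | $x,z$ | $az,\ cx$ | $ay,\ bz,\ cx$ |

In each row and state, both versions of DA give the matching shown, so it is the only stable matching for the reports. Every list starts with the worker's favorite, so it is weakly undominated.

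Each profile is a BNE. Whatever $b$ reports, he cannot get $z$ or $x$ in state 1, since each prefers a worker who lists her first. For the same reason, $a$ cannot get $z$ in state 2. Three possible gains remain.

- Under $\mu$, worker $c$ might get $x$ in state 2. But $a$, who cannot have $z$ there, would block with $x$.
- Under $\alpha$ or $\beta$, worker $a$ might get $x$ in state 2. Then $x$ never reaches $c$, so $c$ keeps $z$.
- Under $\beta$, worker $b$ might get $y$ in state 1. Then $y$ never reaches $a$. So $a$ releases $x$ only after $z$ arrives, and $c$ releases $z$ only after $x$ arrives. Again $c$ keeps $z$.

If $c$ keeps $z$, DA never consults the state-dependent part of her list. The deviator then misses $z$ in both states and is worse off.

Under $\beta$, the pair $(x,a)$ blocks in state 2. Worker $a$ tolerates this because ranking $x$ above $y$ would cost him $z$ in state 1. The old state-1 matching would remain stable for the reports, but DA would select one that the firms prefer. △

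## 4. Stable Equilibrium Outcomes

The obstacle that stops $a$ in Example 1 is the only possible one, and the following hypotheses remove it.

**Proposition 1.** *Suppose that (1) firms have assortative preferences in each state, possibly differing across states, or (2) the SPC\* holds. Then $\mu=(\mu_\theta)$ is the unique BNE outcome.*

**Proposition 2.** *Restrict workers to dropping strategies. Suppose that (1) no state has a preference cycle, or (2) the SPC\* holds. Then $\mu$ is the unique BNE outcome.*

Under either condition (1), the reports never admit two stable matchings, so DA has nothing else to select. Under the SPC\*, take a failed pair of least order. Any better partner that its worker has in another state belongs to an initial run of top-top pairs. No firm in that run can improve without hurting an earlier one, so the worker risks nothing by pursuing the blocking firm.

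## 5. Fragility Results

An *augmentation* of a market is a two-state economy obtained by adding firms and workers. The original agents' utilities for one another are unchanged. As always, workers' utilities are state-independent and each state has a unique stable matching. Both results below hold for any positive probabilities of the two states and, as in FRY's proofs, concern pure strategies.

**Proposition 3.** *Every SPC market with $n\ge2$ agents on each side has an augmentation by one firm and one worker in which:*

1. *some BNE outcome is unstable in both states;*
2. *every BNE outcome is supported by weakly undominated strategies whose reports have a unique stable matching in each state;*
3. *the set of matched workers differs between two BNE outcomes, and workers disagree about which of the two is better.*

The last two pairs of any SPC market fit inside Example 1, with the new worker playing either $a$ or $c$. The stable matching in this construction depends on the state. FRY remark that theirs can avoid this in a special case, a refinement I do not pursue.

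**Proposition 4.** *Take a market with $n$ agents on each side and assortative preferences on both sides, and let $1\le k\le n-2$. Some augmentation by $k$ firms and $k$ workers has a BNE in weakly undominated dropping strategies with the following property. There are $n-k-1$ original workers who each receive, in both states, the original firm $k$ places above their stable partner in the original ranking.*

In this equilibrium the new workers and the lowest-ranked original worker drop all new firms. Those firms go to the top of the original market, and the other original workers move up $k$ places. As in FRY, the stable matching extends the original one in both states, and every worker prefers the equilibrium to it in expectation.

## Appendix – Proofs

A worker *claims* firm $f$ by rewriting his list in three parts:

1. the listed firms that he truly prefers to $f$, in their old order;
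2. the firm $f$;
3. the other listed firms, in their old order.

Claiming turns a dropping strategy into a dropping strategy, so the next lemma applies with or without that restriction.

**Lemma 1.** *Let $\lambda$ be a BNE outcome, and suppose $(f,w)$ blocks $\lambda_\theta$. Let $\lambda'$ be the outcome when $w$ claims $f$. Then there is a state $\tau$ in which*

*(i) $\lambda_\tau(w)\succ_w f$ and $\lambda'_\tau(w)\ne\lambda_\tau(w)$;*

*(ii) $\lambda_\tau$ is stable for the new reports, so every firm weakly prefers $\lambda'_\tau$ to $\lambda_\tau$.*

**Proof.** Let $S$ consist of $f$ and the firms above her in the new list. Run DA with the new list in any state. If a member of $S$ proposes to $w$, he ends with a member of $S$, who is at least as good as $f$. If none does, the run is identical to the old one, because the two lists agree outside $S$.

In state $\theta$, firm $f$ proposed to $w$ in the old run. So the first alternative holds there, and $w$ strictly gains. Since $\lambda$ is a BNE outcome, he must strictly lose in some state $\tau$. The first alternative holds there too, so $\lambda_\tau(w)\succ_w\lambda'_\tau(w)\succeq_w f$. This gives (i).

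In particular, $\lambda_\tau(w)$ lies in the first part of the new list, so no firm has moved above her. Hence $\lambda_\tau$ is still stable for the reports, and (F1) gives (ii). ∎

**Proof of Propositions 1 and 2.** Let $\lambda$ be a BNE outcome.

*Condition (2).* Suppose $\lambda\ne\mu$. Let $i$ be the least order for which, in some state $\theta$, the pair $(f,w)=(f_{i|\theta},w_{i|\theta})$ is not in $\lambda_\theta$. All pairs of lower order are matched, so $(f,w)$ blocks $\lambda_\theta$. Take $\tau$ from Lemma 1. By (i) and the SPC\*, $\lambda_\tau(w)$ has order less than $i$ in state $\tau$.

Every firm of order less than $i$ keeps her partner in $\lambda'_\tau$. Indeed, by (ii), $f_{1|\tau}$ keeps $w_{1|\tau}$, her favorite. Then $f_{2|\tau}$ keeps $w_{2|\tau}$, her favorite among the rest, and so on. Thus $\lambda_\tau(w)$ keeps $w$, contradicting (i).

*Condition (1).* If $\lambda\neq\mu$, some $\lambda_\theta$ is blocked, and Lemma 1 produces two different stable matchings for the same reports. But the reports have only one, because a top-top pair can be removed as long as some remaining worker lists some remaining firm:

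- With assortative firms, take the best-ranked such worker and his highest-listed remaining firm.
- With dropping strategies and no cycles, let each agent who has a mutually acceptable remaining partner point to the best one. The pointers contain a loop. A loop of more than two agents would be a preference cycle, so the loop is a top-top pair.

*Existence.* Applied to truthful reports, the last argument shows that condition (1) also implies the SPC. Suppose all workers but one are truthful. In each state, the pairs removed before his own form whatever he reports, and truth-telling gives him the best firm left. If he belongs to no pair, all firms are taken whatever he reports. So truth-telling is a BNE, with outcome $\mu$. ∎

These proofs also cover mixed equilibria. Read "state" as a state together with a profile of lists drawn with positive probability, and let $w$ claim $f$ in every list he draws.

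**Proof of Proposition 3.** Let $(f_i,w_i)$ be the original pair of order $i$, and call the agents of order at most $n-2$ *early*. Set $x=f_{n-1}$, $y=f_n$, and $b=w_n$, and let $z$ be the new firm.

If $y$ prefers $w_n$ to $w_{n-1}$, let $a=w_{n-1}$ and let $c$ be new. Otherwise let $c=w_{n-1}$ and let $a$ be new. Since $x$ prefers $w_{n-1}$ to $w_n$ and $w_{n-1}$ prefers $x$ to $y$, in both cases the original preferences agree with Example 1. Complete them as in that example, and let early agents and newcomers rank each other last.

*The three equilibria persist.* If early workers are truthful, then for any other reports the stable matchings consist of the early pairs together with a stable matching of the six remaining agents. In particular, each state has a unique stable matching. No early worker can gain by deviating, by the existence argument above. So the profiles of Example 1 support $\mu$, $\alpha$, and $\beta$, with unique stable matchings for the reports. If $c$'s true favorite is an early firm, put her at the head of his list. All strategies are then weakly undominated by (F3).

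Outcome $\beta$ is blocked by $(y,b)$ in state 1 and by $(x,a)$ in state 2. Worker $b$ is always matched under $\mu$ but not under $\beta$. He prefers $\mu$, while $c$ prefers $\beta$. This proves parts 1 and 3.

*There are no other outcomes.* Let $\lambda$ be a BNE outcome. The argument for condition (2), applied to orders up to $n-2$, shows that $\lambda$ contains the early pairs, and so does any matching $\lambda'_\tau$ supplied by Lemma 1. We may therefore confine attention to the six remaining agents.

If $z$ is matched with $c$ in one state, DA runs identically in both. Then $(y,c)$ blocks and $c$ never does better than $y$, contrary to (i). Also by (i), no worker blocks with his favorite among $x,y,z$. It follows that $\lambda_1$ contains $az$ and $cx$, while $\lambda_2$ contains $bz$ and one of $ax$, $cx$.

In each state, the leftover worker is either matched with $y$, or is unmatched and blocks with her. Thus $\lambda\in\{\mu,\alpha,\beta\}$ unless one of the following cases occurs. In each, let the unmatched worker claim $y$ and apply Lemma 1. The state $\tau$ must be the other state.

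- *$c$ is unmatched in state 2.* He rejected $z$ there, so he does not list her. By (ii), in state 1, $z$ keeps $a$, and hence $x$ keeps $c$.
- *$a$ is unmatched in state 2.* He rejected $x$ there, so he does not list her. By (ii), in state 1, $x$ keeps $c$, and hence $z$ keeps $a$.
- *$b$ is unmatched in state 1 and $\lambda_2=\mu_2$.* By (ii), in state 2, $y$ keeps her favorite $c$, and hence $z$ keeps $b$.

Each case contradicts (i), which proves part 2. ∎

**Proof of Proposition 4.** Let the common rankings be $f_1\succ\dots\succ f_n$ and $w_1\succ\dots\succ w_n$. Put $W_0=\{w_1,\dots,w_{n-1}\}$ and $h=f_{n-k}$. Add firms $g_1,\dots,g_k$ and workers $v_1,\dots,v_k$. For $1\le i\le k$, set

$$
\begin{aligned}
w\in W_0&:\ g_1\succ\dots\succ g_k\succ f_1\succ\dots\succ f_n,\\
w_n&:\ f_1\succ\dots\succ f_{n-1}\succ g_1\succ\dots\succ g_k\succ f_n,\\
v_i&:\ f_{n-i}\succ g_i\succ f_n\succ\text{others},\\
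g_i&:\ v_i\succ w_n\succ w_1\succ\dots\succ w_{n-1}\succ\text{others},\\
f_{n-i}&:\ w_1\succ\dots\succ w_{n-1}\succ v_i\succ w_n\succ\text{others}.
\end{aligned}
$$

The remaining original firms rank the new workers last. State 2 differs from state 1 only in that $h$ swaps $v_k$ and $w_n$. Let $v_k$ and $w_n$ each prefer $h$ in one state and $f_n$ in the other to any new firm in both. This holds if the new firms they rank above $f_n$ are only slightly better than $f_n$.

*The stable matching.* Under truthful reports, DA yields the pairs $f_jw_j$ and $g_iv_i$ in both states. Every stable matching matches everyone and, by (F2), gives each worker at least this partner. So $f_n$ can be matched only with $w_n$. Then $g_i$ must be matched with $v_i$, since otherwise she blocks with $w_n$. What remains is assortative, so the stable matching is unique.

*The profile.* Let $w_n,v_1,\dots,v_k$ drop all new firms, and let $W_0$ be truthful. These dropping strategies are weakly undominated by (F3). Removing top-top pairs for the reports gives the outcome:

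- Workers $w_1,\dots,w_{n-1}$ take, in order, the firms of $T=\{g_1,\dots,g_k,f_1,\dots,f_{n-k-1}\}$. In particular, $w_j$ gets $f_{j-k}$ for $k<j\le n-1$, as required.
- For $i<k$, worker $v_i$ gets his favorite, $f_{n-i}$.
- Firm $h$ goes to $v_k$ in state 1 and to $w_n$ in state 2. The other of these two workers gets $f_n$.

*Incentives.* A worker in $W_0$ gets the best firm left by his predecessors, whose pairs form whatever he reports. It remains to consider a deviation by $d\in\{v_k,w_n\}$.

He cannot get $f_l$ with $l<n-k$, since all $n-1$ members of $W_0$ would need better firms and there are too few. He cannot get $f_{n-i}$ with $i<k$, since she would block with $v_i$. So his only possible partners are $h$, $f_n$, and the new firms.

Suppose $h$ ends up with a member of $W_0$ in some state. Then DA never reaches the state-dependent part of her list, so $d$ has the same assignment in both states. It is not $h$, so he is worse off.

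Otherwise, stability for the reports forces $W_0$ to hold exactly $T$ in both states, and $d$ gets no new firm. Nor does he get $h$ in the state where she prefers his rival in $\{v_k,w_n\}$, who lists her above every other firm outside $T$. So $d$ gets at most $f_n$ in that state and at most $h$ in the other, which is what he had. ∎
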